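\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\dotarg}{\,\cdot\,}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global Existence for the Novikov--Veselov Equation]
{A Short Proof of Global Existence for the Zero-Energy Novikov--Veselov Equation}
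\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Music and Perry showed that inverse scattering produces a global classical
solution of the zero-energy Novikov--Veselov equation from any regular, decaying
potential whose Schr\"odinger operator is nonnegative. We give a short proof of
their theorem, including all the scattering theory it requires. The direct and
inverse problems are both controlled by one elementary $\dbar$-estimate, which
does not see the phase of the coefficient. Critical and subcritical potentials
are treated together, no asymptotics of the scattering transform at the origin
are needed, and the weight in the hypothesis is replaced by integrability.
\end{abstract}

\maketitle

\section{Introduction}

The Novikov--Veselov (NV) equation at zero energy is the system
\begin{equation}\label{NV}
q_\tau=\dee^3q+\dbar^3q-3\dee(uq)-3\dbar(\bar uq),\qquad \dbar u=\dee q,
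\end{equation}
for a real function $q(x,\tau)$, where $x=x_1+ix_2$,
$\dee=\frac12(\dee_{x_1}-i\dee_{x_2})$ and
$\dbar=\frac12(\dee_{x_1}+i\dee_{x_2})$. It is an integrable analogue of the
Korteweg--de Vries equation in the plane \cite{Manakov,VN}. The Cauchy problem
is locally well-posed in $H^s$ for $s>-1$ \cite{CCR}, but solutions can blow up
in finite time \cite{TT}. Music and Perry \cite{MP} proved that a spectral
condition on the initial datum $q_0$ gives a global solution. The purpose of
this paper is to simplify the proof of their theorem.

We first recall the inverse scattering method \cite{BLMP}, with the
normalizations of \cite{MP}. Put
\[
e_k(x)=e^{i(kx+\bar k\bar x)},\qquad L_k=\dbar(\dee+ik).
\]
Fix $p\in(1,2)$ and let $1/\tilde p=1/p-1/2$. For $k\in\C\setminus\{0\}$,
Faddeev's normalized solution is defined by
\begin{equation}\label{CGO}
L_k\mu=q_0\mu,\qquad \mu(\dotarg,k)-1\in W^{1,\tilde p}(\R^2),
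\end{equation}
and $k$ is \emph{exceptional} if $L_kf=q_0f$ has a nonzero solution in
$W^{1,\tilde p}$. The scattering transform of $q_0$ is
\begin{equation}\label{t}
\bft(k)=\int e_k(x)q_0(x)\mu(x,k)\,dx,\qquad \bfs(k)=\frac{\bft(k)}{\pi\bar k}.
\end{equation}
To evolve and invert it, one sets
\begin{equation}\label{r}
r_{x,\tau}(k)=e_{-k}(x)\,e^{i\tau(k^3+\bar k^3)}\,\bfs(k),
\end{equation}
solves the problem
\begin{equation}\label{dbark}
\dbar_k\mu=r_{x,\tau}\,\bar\mu,\qquad \mu(x,\dotarg,\tau)-1\in L^\ell(\C),
\end{equation}
in which the choice of $\ell\in(2,\infty)$ will not matter, and defines
\begin{equation}\label{ISM}
a(x,\tau)=\frac1\pi\int r_{x,\tau}(k)\,\overline{\mu(x,k,\tau)}\,dk,
\qquad q=i\dbar a,\qquad u=i\dee a.
\end{equation}

\begin{definition}
A real potential $q_0$ is \emph{critical or subcritical} if
\begin{equation}\label{pos}
\int|\dee\varphi|^2+q_0|\varphi|^2\,dx\ge0
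\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\end{equation}
\end{definition}

The terminology is Murata's \cite{Murata}. The subcritical potentials are those
for which $-\dbar\dee+q_0$ has a positive Green's function, but we shall not
need to tell the two cases apart.

\begin{theorem}\label{thm:main}
Let $p\in(1,2)$, and let $q_0\in W^{5,1}(\R^2)\cap W^{5,p}(\R^2)$ be critical or
subcritical. Then $q_0$ has no exceptional points, the problems \eqref{CGO} and
\eqref{dbark} are uniquely solvable, and \eqref{ISM} defines a classical
solution of \eqref{NV} on $\R^2\times\R$ with $q$ real. The functions $q$ and
$u$, their $x$-derivatives up to order three and their first $\tau$-derivatives
are bounded and continuous. As $\tau\to0$, $q(\dotarg,\tau)\to q_0$ uniformly.
\end{theorem}

The theorem of Music and Perry \cite[Theorem 1.2]{MP} assumes that the
derivatives of $q_0$ up to order five lie in $\langle x\rangle^{-\rho}L^p$ for
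some $\rho>1$. Since $\rho>2/p'$, H\"older's inequality puts them in $L^1$, so
Theorem \ref{thm:main} contains that result.

\begin{remark}
The sign in \eqref{NV} is the one that matches \eqref{r}, and it agrees with
\cite[Corollary 6.2]{MP}. Equation (1.2) of \cite{MP} is written with the
opposite direction of time, and is solved by $q(x,-\tau)$, $u(x,-\tau)$.
\end{remark}

The proof in \cite{MP} rests on the direct scattering theory of Nachman
\cite{Nachman} and Music \cite{Music}. There the essential fact $\bfs\in L^2$
comes from the asymptotics of $\bft$ at $k=0$, which require Murata's
asymptotics for positive solutions and a weighted Liouville theorem. The
inverse problem is then handled with Fredholm theory, a dispersive estimate, and
large-$k$ expansions with remainders. Critical potentials had been treated
earlier by Perry \cite{Perry}, by means of Bogdanov's Miura map \cite{Bogdanov}.
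Recently Nachman, Perry and Tataru \cite{NPT} used that map to extend the flow to
all potentials in $\dot H^{-1}+L^1$ satisfying \eqref{pos}. Their argument uses
the nonlinear Plancherel theorem of Nachman, Regev and Tataru \cite{NRT}, which
is proved by concentration compactness, and a critical well-posedness theory for
the modified NV equation.

We use none of these results. Our starting point is that in both the direct and
the inverse problem the parameters $k$, $x$, $\tau$ change only the \emph{phase}
of the coefficient in a $\dbar$-equation. A resolvent bound that depends on the
modulus of the coefficient is therefore enough, and such a bound has a proof of
a few lines (Lemma \ref{lem:key}). Together with the Hausdorff--Young and
Hardy--Littlewood--Sobolev inequalities it gives $\bfs\in L^2$, with no special
role for $k=0$. It also shows that $a$ is a smooth function of $r_{x,\tau}$, so
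that the algebra need only be done for data supported in an annulus. Apart from
standard Fourier analysis and elliptic estimates, the only theorem we quote is
that of Allegretto and Piepenbrink.

Several of the ideas are borrowed. Lemma \ref{lem:key} is a quantitative form of
the similarity principle \cite{Vekua}; related results are the Liouville theorem
of Brown and Uhlmann \cite{BU} and the much deeper \cite[Theorem 1.1]{NRT}. The
use of a positive solution to exclude exceptional points is due to Nachman
\cite{Nachman} and Music \cite{Music}, and the passage to the Davey--Stewartson
scattering problem follows \cite{Perry,NPT}. Proposition \ref{prop:DS} is a weak
form of results in \cite{NRT}, and its formal part goes back to Beals and
Coifman \cite{BC}. The differential form behind Lemma \ref{lem:real} is that of
Grinevich and Manakov \cite{GM,Grinevich}, as adapted in \cite{MP}. Lemma
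\ref{lem:NV} is the dressing argument of Zakharov and Manakov \cite{ZM} for the
Manakov triple \cite{Manakov}, and its first half is as in \cite[\S6]{MP}.

Section \ref{sec:pre} contains the $\dbar$-estimate. In Section \ref{sec:dirac}
we apply it to a Dirac system, and in Section \ref{sec:direct} we deduce the
properties of $\bfs$. Section \ref{sec:sym} relates the reality of the potential
to a symmetry of $\bft$, and Section \ref{sec:solve} completes the proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $dx$ and $dk$ for Lebesgue measure and $\norm{\dotarg}_\ell$ for the
$L^\ell$ norm on the plane. For $\ell\in(2,\infty)$ let
$1/\ell_*=1/\ell+1/2$; thus $4_*=4/3$ and $\tilde p_*=p$. The Fourier transform
$\hat f(\xi)=\pi^{-1}\int e_\xi f\,dx$ is unitary on $L^2$, and $\dee$, $\dbar$
have the symbols $-i\xi$, $-i\bar\xi$.

\subsection{The $\dbar$-Problem}
Let
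\[
Pf(x)=\frac1\pi\int\frac{f(y)}{x-y}\,dy,\qquad
\Pbar_kf(x)=\frac1\pi\int\frac{e_k(y-x)}{\bar x-\bar y}\,f(y)\,dy .
\]
For $f\in L^{\ell_*}$ these are the unique $L^\ell$ solutions of $\dbar g=f$ and
$(\dee+ik)g=f$. They belong to $W^{1,\ell_*}_{\mathrm{loc}}$, and their $L^\ell$
norms are at most $C_\ell\norm f_{\ell_*}$ \cite[Chapter 4]{AIM}. Hence the
real-linear operator $T_rf=P(r\bar f)$ has norm at most $C_\ell\norm r_2$ on
$L^\ell$.

\begin{lemma}\label{lem:key}
Let $\ell\in(2,\infty)$ and $0\le b\in L^2$. If $|r|\le b$, then $I-T_r$ is
invertible on $L^\ell$, and the norm of the inverse is bounded by a constant
depending only on $b$ and $\ell$. In particular, if $f\in L^\ell$ and
$|\dbar f|\le b|f|$, then $f=0$.
\end{lemma}

\begin{proof}
Choose a bounded set $\Omega$ on which $b$ is bounded and for which
$C_\ell\norm{1_{\Omega^c}b}_2\le\frac12$. Then
$M=\sup_x\pi^{-1}\int_\Omega b(y)|x-y|^{-1}dy$ is finite. Given $F\in L^\ell$,
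put $f=T_rF$ and $h=F-f$, so that $\dbar f=r\bar f+r\bar h$. Let
$\omega=P(1_\Omega\,r\bar f/f)$, where $\bar f/f=0$ at the zeros of $f$. Then
$|\omega|\le M$, and $g=e^{-\omega}f$ satisfies
\[
|\dbar g|=\bigl|e^{-\omega}(1_{\Omega^c}\,r\bar f+r\bar h)\bigr|
\le 1_{\Omega^c}\,b|g|+e^Mb|h|.
\]
Thus $\norm g_\ell\le\frac12\norm g_\ell+C_\ell e^M\norm b_2\norm h_\ell$, and so
\[
\norm F_\ell\le\bigl(1+2C_\ell e^{2M}\norm b_2\bigr)\norm{(I-T_r)F}_\ell .
\]
The same estimate holds for $\lambda r$, $0\le\lambda\le1$, so $I-T_r$ is
invertible by the method of continuity. For the last assertion take
$r=\dbar f/\bar f$.
\end{proof}

Let $Y=L^1(\C)\cap L^2(\C)$, regarded as a real Banach space.

\begin{lemma}\label{lem:smooth}
For $r\in Y$, the problem $\dbar\mu=r\bar\mu$, $\mu-1\in L^\ell$ has a unique
solution $\mu[r]$, which is independent of $\ell\in(2,\infty)$. The maps
\[
r\mapsto\mu[r]-1\in L^4,\qquad
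r\mapsto a[r]=\frac1\pi\int r\,\overline{\mu[r]}\in\C
\]
are $C^\infty$ on $Y$. For each nonnegative $b\in Y$, these maps and each of
their Fr\'echet derivatives are bounded on the convex set $\{|r|\le b\}$.
\end{lemma}

\begin{proof}
The solution is $\mu-1=(I-T_r)^{-1}Pr$. Since $r\bar\mu\in L^1\cap L^{\ell_*}$,
the function $\mu-1=P(r\bar\mu)$ lies in $L^{\ell_1}$ for $2<\ell_1\le\ell$, so
the solutions for different exponents agree. The maps $r\mapsto T_r$ and
$r\mapsto Pr$ are bounded and real-linear. The derivatives of $(I-T_r)^{-1}$ are
sums of products of $(I-T_r)^{-1}$ and operators $T_{\delta r}$, so Lemma
\ref{lem:key} bounds them. Finally,
$\pi a[r]=\int r+\int r\,\overline{(\mu[r]-1)}$ and $Y\subset L^1\cap L^{4/3}$.
\end{proof}

\subsection{Faddeev's Green's operator}
For $k\ne0$ let $G_k$ be the Fourier multiplier with symbol
$1/(\bar\xi(k-\xi))$, so that $L_kG_k=I$. The next lemma is standard; compare
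\cite[\S1]{Nachman}.

\begin{lemma}\label{lem:G}
Let $k\neq0$ and $\ell\in(2,\infty)$.
\begin{itemize}
\item[(i)] $G_k$ maps $L^{\ell_*}$ to $W^{1,\ell}$, and
$\norm{G_kf}_\ell\le C|k|^{-1}\norm f_{\ell_*}$.
\item[(ii)] $\int g\,G_kf=\int f\,G_{-k}g$ for $f,g\in L^{4/3}$.
\item[(iii)] If $g\in L^4$ and $L_kg=f\in L^{\ell_*}$, then $g=G_kf$.
\end{itemize}
\end{lemma}

\begin{proof}
The Beurling transform $S$, with symbol $\xi/\bar\xi$, is bounded on $L^\ell$.
Comparing symbols gives $ikG_k=P-S\Pbar_k$, $\dbar G_k=\Pbar_k$ and
$\dee G_k=S\Pbar_k$, which proves (i). Replacing $\xi$ by $-\xi$ in the symbol
proves (ii). In (iii), the Fourier transform of $g-G_kf$ is supported in
$\{0,k\}$. So $g-G_kf=\Pi_1+e_{-k}\Pi_2$ with polynomials $\Pi_1,\Pi_2$, and such
a function lies in $L^4+L^\ell$ only if it is zero.
\end{proof}

\section{Scattering for a Dirac system}\label{sec:dirac}

In this section $v$ is an arbitrary function in $L^2(\R^2)$. We study the system
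\begin{equation}\label{dirac}
\dbar m_1=\bar v\,m_2,\qquad(\dee+ik)m_2=v\,m_1
\end{equation}
by means of the operators
\[
K_v(f_1,f_2)=\bigl(P(\bar vf_2),\,\Pbar_k(vf_1)\bigr),\qquad
J(f_1,f_2)=(e_{-k}\bar f_2,\,e_{-k}\bar f_1).
\]
Both depend on $k$. They commute, because
$\Pbar_k(e_{-k}\bar g)=e_{-k}\overline{Pg}$.

\begin{lemma}\label{lem:K}
If $|v|\le b\in L^2$ and $\ell\in(2,\infty)$, then $I-K_v$ is invertible on
$L^\ell\times L^\ell$ for every $k$, with a bound depending only on $b$ and
$\ell$.
\end{lemma}

\begin{proof}
The operator $J$ is a real-linear isometric involution. Its eigenspaces consist
of the pairs $(f,\pm e_{-k}\bar f)$, and on them $K_v$ acts by
$f\mapsto T_{\pm e_{-k}\bar v}f$. Apply Lemma \ref{lem:key}.
\end{proof}

Define
\[
N_v(k)=\Bigl(\int\frac{|\hat v(\xi)|^{4/3}}{|\xi-k|^{4/3}}\,d\xi\Bigr)^{3/4}.
\]
Convolution with $|\xi|^{-4/3}$ maps $L^{3/2}$ to $L^3$, by the
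Hardy--Littlewood--Sobolev inequality. Therefore
\begin{equation}\label{N}
\norm{N_v}_4\le C\norm v_2 .
\end{equation}
Suppose that $N_v(k)<\infty$. Dividing by the symbols and using the
Hausdorff--Young inequality, we find unique $h,H\in L^4$ with
\begin{equation}\label{hH}
(\dee+ik)h=v,\qquad\dbar H=e_kv,\qquad\norm h_4+\norm H_4\le CN_v(k).
\end{equation}
Put $n=(n_1,n_2)=(I-K_v)^{-1}(0,h)$ and $m=(1+n_1,n_2)$. Then $m$ solves
\eqref{dirac}, and $\norm n_4\le C(v)N_v(k)$ by Lemma \ref{lem:K}. Finally, set
\begin{equation}\label{sigma}
\mu_v=m_1+m_2,\qquad
\sigma_v(k)=-i\hat v(k)+\frac i\pi\int H\,\bar v\,m_2\,dx .
\end{equation}

\begin{proposition}\label{prop:DS}
We have $\sigma_v\in L^2(\C)$ and $\mu_v-1\in L^4(\R^2\times\C)$. For almost
every $x$,
\begin{equation}\label{DSk}
\dbar_k\mu_v=e_{-k}(x)\,\sigma_v(k)\,\overline{\mu_v}.
\end{equation}
\end{proposition}

\begin{proof}
The integral in \eqref{sigma} and the norm $\norm{\mu_v(\dotarg,k)-1}_4$ are
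bounded by $C(v)N_v(k)^2$ and $C(v)N_v(k)$ respectively. So the first sentence
follows from \eqref{N}.

To prove \eqref{DSk}, suppose first that $v$ has compact support. Then
$h=\Pbar_kv$ and $H=P(e_kv)$, so $m=(1,0)+K_vm$, and Fubini's theorem gives
$\sigma_v=-\frac i\pi\int e_kvm_1\,dx$. Let $B$ be any disc containing the
support of $v$. Since $K_vf$ depends only on $f|_B$, the operator $I-K_v$ is also
invertible on $L^4(B)\times L^4(B)$, and there it depends smoothly on $k$.
Differentiating the kernel gives
$\dbar_k(\Pbar_k)f=-\frac i\pi e_{-k}\int e_kf\,dx$. Applying $\dbar_k$ and $J$
in turn to $m=(1,0)+K_vm$, we obtain
\[
(I-K_v)\,\dbar_km=\sigma_v\,(0,e_{-k}),\qquad(I-K_v)\,Jm=(0,e_{-k}).
\]
As $K_v$ is complex-linear, $\dbar_km=\sigma_vJm$. The sum of the two components
of this identity is \eqref{DSk}.

In general let $v_j=1_{\{|x|<j\}}v$, and mark the corresponding objects with
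$j$. We have $(I-K_{v_j})(n-n^j)=K_{v-v_j}n+(0,h-h^j)$ and $|v_j|\le|v|$. So
Lemma \ref{lem:K} and \eqref{hH} give
\[
\norm{n-n^j}_4+\norm{H-H^j}_4
\le C(v)\bigl(\norm{v-v_j}_2N_v(k)+N_{v-v_j}(k)\bigr).
\]
By \eqref{N}, $n^j\to n$ and $H^j\to H$ in $L^4(\R^2\times\C)$; this also shows
that $n$ and $H$ are jointly measurable. H\"older's inequality in \eqref{sigma}
now gives $\sigma_{v_j}\to\sigma_v$ in $L^2$. Hence \eqref{DSk} holds in the
sense of distributions on $\R^2\times\C$, and so, by Fubini's theorem, for
almost every $x$.
\end{proof}

\section{Properties of the scattering transform}\label{sec:direct}

From now on $q_0$ is as in Theorem \ref{thm:main}. By Sobolev embedding, $q_0$
is bounded and belongs to $C^3$. The following lemma is the only place where
\eqref{pos} is used. A sharp version for rough potentials is proved in
\cite{NPT}.

\begin{lemma}\label{lem:w}
There is a function $w\in C^1\cap L^2\cap L^\infty$ with
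\begin{equation}\label{miura}
\dbar w=\dee\bar w=q_0-|w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Allegretto--Piepenbrink theorem \cite[Theorem 2.12]{CFKS} states that, for
bounded $q_0$, condition \eqref{pos} implies the existence of a positive
solution of $\dbar\dee\phi=q_0\phi$ on $\R^2$. By elliptic regularity
$\phi\in C^2$, and $w=\dee\phi/\phi$ satisfies \eqref{miura}. Harnack's
inequality and the interior gradient estimate on unit discs
\cite[Theorems 8.20 and 3.9]{GT} give $|\nabla\phi|\le C\phi$, so $w$ is bounded.
For real $\chi\in C_c^\infty$,
\[
\int\chi^2|w|^2=\int\chi^2q_0+2\int\chi w\,\dbar\chi
\le\int\chi^2q_0+\frac12\int\chi^2|w|^2+2\int|\dbar\chi|^2 .
\]
Take $\chi=\chi_0(\dotarg/R)$, where $\chi_0=1$ near the origin, and let
$R\to\infty$. The last integral does not depend on $R$, so $w\in L^2$.
\end{proof}

By \eqref{miura}, $\dbar w\in L^1$. Thus $|\hat w(\xi)|\le C/|\xi|$, and
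$N_w(k)<\infty$ for \emph{every} $k\neq0$. Below, $m$, $n$ and $H$ are the
functions of Section \ref{sec:dirac} for $v=w$.

\begin{proposition}\label{prop:direct}
\leavevmode
\begin{itemize}
\item[(i)] There are no exceptional points, and $\mu_w$ solves \eqref{CGO}.
\item[(ii)] $\bfs=\sigma_w$ almost everywhere.
\item[(iii)] $\langle k\rangle^4\,\bfs\in L^1\cap L^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $f\in W^{1,\tilde p}$ solve $L_kf=q_0f$. By \eqref{miura}, the
$L^{\tilde p}$ functions $f_1=(\dee+ik-w)f$ and $f_2=(\dbar-\bar w)f$ satisfy
\[
\dbar f_1=-wf_2,\qquad(\dee+ik)f_2=-\bar wf_1 .
\]
So $(f_1,f_2)$ is in the kernel of $I-K_{-\bar w}$, and vanishes by Lemma
\ref{lem:K}. Then $\dbar f=\bar wf$, and $f=0$ by Lemma \ref{lem:key}.

Next, \eqref{dirac} and \eqref{miura} give
\begin{equation}\label{Lmu}
\begin{split}
L_k\mu_w&=(\dee+ik)(\bar wm_2)+\dbar(wm_1)\\
&=(\dee\bar w+|w|^2)m_2+(\dbar w+|w|^2)m_1=q_0\mu_w .
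\end{split}
\end{equation}
Since $\mu_w-1\in L^4$, we have $q_0\mu_w\in L^1\cap L^4$. By Lemma \ref{lem:G},
$\mu_w-1=G_k(q_0\mu_w)\in W^{1,\tilde p}$.

(ii) Using $m_1=1+n_1$, $\dbar n_1=\bar wm_2$ and $\dbar H=e_kw$, we can rewrite
\eqref{Lmu} as
\[
e_kq_0\mu_w=e_k\dbar w+i\bar kH\bar wm_2
+\dee\bigl(e_k\bar wm_2\bigr)+\dbar\bigl((e_kw-i\bar kH)n_1\bigr).
\]
The left side and the first two terms on the right are integrable. The two
expressions in parentheses are in $L^2$, since $w,H,n_1,m_2\in L^4$. Integrate
against $\chi_0(\dotarg/R)$. The gradient of this cutoff tends weakly to zero in
$L^2$ as $R\to\infty$, so the last two terms drop out and
\[
\bft(k)=-i\pi\bar k\,\hat w(k)+i\bar k\int H\bar wm_2\,dx
=\pi\bar k\,\sigma_w(k).
\]

(iii) By (ii) and Proposition \ref{prop:DS}, $\bfs\in L^2$, so only large $k$
need be considered. We argue as in \cite[\S5]{Music}. We have
\begin{equation}\label{prod}
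\norm{q_0f}_{W^{5,1}}+\norm{q_0f}_{W^{5,p}}\le C\norm f_{W^{5,\tilde p}},
\end{equation}
because in Leibniz's formula the derivatives of $f$ of order at most four are
bounded, while those of order five are multiplied by $q_0\in L^1\cap L^\infty$.
By Lemma \ref{lem:G}(i), $G_k\colon W^{5,p}\to W^{5,\tilde p}$ has norm
$O(|k|^{-1})$. For large $k$, a Neumann series therefore solves
$f=G_kq_0+G_k(q_0f)$ with $\norm f_{W^{5,\tilde p}}\le C|k|^{-1}$, and
$f=\mu_w-1$ by (i). Now \eqref{prod} gives
$\bft(k)-\pi\hat q_0(k)=\int e_kq_0f\,dx=O(|k|^{-6})$. Hence
\[
|k|^4|\bfs(k)|\le|k|^{-2}\,\bigl|k^5\hat q_0(k)\bigr|+C|k|^{-3}.
\]
By the Hausdorff--Young inequality $k^5\hat q_0\in L^{p'}\cap L^\infty$, and
$|k|^{-2}\in L^p\cap L^2$ near infinity. So the right side is in $L^1\cap L^2$
near infinity.
\end{proof}

\section{Symmetries of the scattering transform}\label{sec:sym}

We begin with the symmetry of $\bft$. It is \cite[Lemma 5.1]{MP}, and the proof
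is a short form of the duality argument given there.

\begin{lemma}\label{lem:sym}
For $k\ne0$ we have $\bft(-k)=\overline{\bft(k)}$.
\end{lemma}

\begin{proof}
Let $f=e_{-k}\overline{\mu_w(\dotarg,k)}$ and $g=\mu_w(\dotarg,-k)$. Since $q_0$
is real and $L_k(e_{-k}\bar\varphi)=e_{-k}\overline{L_k\varphi}$, Lemma
\ref{lem:G}(iii) gives $f=e_{-k}+G_k(q_0f)$ and $g=1+G_{-k}(q_0g)$. Substituting
each of these into $\int q_0fg$, we get
\[
\bft(-k)+\int q_0g\,G_k(q_0f)=\overline{\bft(k)}+\int q_0f\,G_{-k}(q_0g).
\]
The two integrals are equal by Lemma \ref{lem:G}(ii).
\end{proof}

We turn to the inverse problem. Call a function $\bfs$ \emph{admissible} if
\begin{equation}\label{adm}
\langle k\rangle^4\,\bfs\in Y\qquad\text{and}\qquad
\bar k\,\bfs(k)=-k\,\overline{\bfs(-k)} .
\end{equation}
The scattering data of $q_0$ are admissible, by Proposition \ref{prop:direct}
and Lemma \ref{lem:sym}. For any admissible $\bfs$, define $r=r_{x,\tau}$ by
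\eqref{r}. It also satisfies \eqref{adm}, and the functions in
\eqref{dbark}--\eqref{ISM} are $\mu=\mu[r]$ and $a=a[r]$.

Suppose for the rest of this section that $\bfs$ is admissible and supported in
a compact subset of $\C\setminus\{0\}$. Then $(x,\tau)\mapsto r\in Y$ is smooth
with bounded derivatives, and $|r|=|\bfs|$. By Lemma \ref{lem:smooth},
$(x,\tau)\mapsto\mu-1\in L^4$ is smooth and bounded, with bounded derivatives.
The formula $\mu=1+P(r\bar\mu)$ shows that near $k=0$ and $k=\infty$ the
function $\mu$ is holomorphic in $k$ and smooth in all variables. For large $k$
it has a convergent expansion
\begin{equation}\label{laurent}
\mu=1+\frac{a}{k}+\frac{a_2}{k^2}+\cdots,\qquad
a_2=\frac1\pi\int k\,r\bar\mu\,dk,
\end{equation}
which may be differentiated term by term. The coefficients and their derivatives
are bounded functions of $(x,\tau)$.

Put $E=e^{ikx-i\tau k^3}$ and $\psi=E\mu$. Since $r=\bfs\bar E/E$, we have
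$\dbar_k\psi=\bfs\bar\psi$, an equation that does not involve $(x,\tau)$. Let
$D$ be a differential operator in $(x_1,x_2,\tau)$ with \emph{real} coefficients
independent of $k$. Then $D\psi$ solves the same equation, so $f=E^{-1}D\psi$
is an $L^4_{\mathrm{loc}}$ solution of $\dbar_kf=r\bar f$. If $f\to0$ as
$k\to\infty$, then $f=O(1/k)$ and $f\in L^4$. Lemma \ref{lem:key} thus gives
\begin{equation}\label{vanish}
\lim_{k\to\infty}E^{-1}D\psi=0\quad\Longrightarrow\quad D\psi=0 .
\end{equation}

\begin{lemma}\label{lem:real}
For such $\bfs$, the function $q=i\dbar a$ is real and $L_k\mu=q\mu$.
\end{lemma}

\begin{proof}
Fix $(x,\tau)$, and let $f,g\in L^4_{\mathrm{loc}}$ be solutions of
$\dbar_kf=r\bar f$ that are bounded near $k=\infty$. By \eqref{adm}, $-r(-k)/k$
is the complex conjugate of $r(k)/k$. So for $k\neq0$,
\[
\dbar_k\,\frac{f(k)g(-k)}{k}
=2\re\Bigl(\frac{r(k)}{k}\,\overline{f(k)}\,g(-k)\Bigr).
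\]
By Stokes' theorem, the integral of the left side over a large annulus is
$\pi(f(\infty)g(\infty)-f(0)g(0))$. Hence
\begin{equation}\label{pair}
\im\bigl(f(\infty)g(\infty)\bigr)=\im\bigl(f(0)g(0)\bigr).
\end{equation}

Let $\mu_0=\mu|_{k=0}$. Taking $f=g=\mu$ shows that $\mu_0^2$ is real for all
$(x,\tau)$. Near a point where $\mu_0\ne0$, it follows that $\mu_0$ is either
real throughout or imaginary throughout. Therefore $\mu_0\,\dbar\dee\mu_0$ is
real everywhere.

Now take $g=\mu$ and $f=E^{-1}(\dbar\dee-\re q)\psi=(L_k-\re q)\mu$. By
\eqref{laurent}, $f(\infty)=i\dbar a-\re q=i\im q$, and \eqref{pair} becomes
\[
\im q=\im\bigl(\mu_0\,\dbar\dee\mu_0-\mu_0^2\re q\bigr)=0 .
\]
Thus $q$ is real and $f(\infty)=0$, and $f=0$ by \eqref{vanish}.
\end{proof}

\section{Solving the Novikov--Veselov equation}\label{sec:solve}

\begin{lemma}\label{lem:NV}
If $\bfs$ is admissible and supported in a compact subset of
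$\C\setminus\{0\}$, then $q=i\dbar a$ and $u=i\dee a$ satisfy \eqref{NV}.
\end{lemma}

\begin{proof}
Clearly $\dbar u=\dee q$. The coefficient of $k^{-1}$ in $L_k\mu=q\mu$ says that
$c=a_2-i\dee a-a^2/2$ satisfies $\dbar c=0$. Since $c$ is bounded, $\dee c=0$ as
well. The operator
\[
A=\dee^3-3u\dee+\dbar^3-3\bar u\dbar
\]
has real coefficients, and by \eqref{laurent}
\begin{align*}
E^{-1}(\dee_\tau-A)\psi
&=\bigl(\dee_\tau-A+3k^2\dee-3ik\dee^2+3iku\bigr)\mu\\
&=3k(\dee a+iu)+3(\dee a_2-i\dee^2a+iua)+O(1/k).
\end{align*}
The first parenthesis vanishes by the definition of $u$, and the second equals
$\dee c=0$. By \eqref{vanish}, $\psi_\tau=A\psi$.

Let $L=\dbar\dee-q$, so that $L\psi=0$ and $L\psi_\tau=q_\tau\psi$. Write a prime
for $\dee$. From $\dbar\psi'=q\psi$ and $\dbar u=q'$ we find
\begin{align*}
L\psi'''&=(q\psi)'''-q\psi'''=q'''\psi+3(q'\psi')',\\
L(u\psi')&=(q'\psi'+uq\psi)'-qu\psi'=(q'\psi')'+(uq)'\psi .
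\end{align*}
Hence $L(\dee^3-3u\dee)\psi=(\dee^3q-3\dee(uq))\psi$. Because $q$ is real, the
same computation holds with $(\dee,u)$ replaced by $(\dbar,\bar u)$. Applying
$L$ to $\psi_\tau=A\psi$ therefore gives
\[
q_\tau\psi=\bigl(\dee^3q+\dbar^3q-3\dee(uq)-3\dbar(\bar uq)\bigr)\psi .
\]
At any given $(x,\tau)$ we have $\psi\ne0$ for large $k$, and \eqref{NV}
follows.
\end{proof}

It remains to remove the restriction on the support and to identify the initial
value.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:direct} and Lemma \ref{lem:smooth} give the assertions
about \eqref{CGO} and \eqref{dbark}. Let $\bfs$ be the scattering data of $q_0$.
The functions $\bfs^j=1_{\{1/j\le|k|\le j\}}\bfs$ are admissible; we mark the
corresponding objects with $j$. If $|\alpha|+3\beta\le4$, then
\[
\bigl|\dee_x^\alpha\dee_\tau^\beta(r^j-r)\bigr|
\le C\langle k\rangle^4|\bfs^j-\bfs|,
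\]
where $\alpha$ is a multi-index in $(x_1,x_2)$. So the functions
$\dee_x^\alpha\dee_\tau^\beta r^j$ are bounded and convergent in $Y$, uniformly
in $(x,\tau)$. Also $|r^j|\le|\bfs|$. By Lemma \ref{lem:smooth} and the chain
rule, the following hold uniformly on $\R^2\times\R$: $\mu^j-\mu\to0$ in
$L^4(\C)$, $a^j\to a$, and the derivatives $\dee_x^\alpha\dee_\tau^\beta a^j$ are
bounded and form Cauchy sequences. Hence $q$ and $u$ have the stated regularity,
and we may pass to the limit in Lemmas \ref{lem:real} and \ref{lem:NV}. We
conclude that $q$ is real, that \eqref{NV} holds pointwise, and that
\[
L_k\mu(x,k,0)=q(x,0)\,\mu(x,k,0)
\]
in the sense of distributions on $\R^2\times\C$.

By Propositions \ref{prop:DS} and \ref{prop:direct}(ii), for almost every $x$ the
function $\mu_w(x,\dotarg)$ solves \eqref{dbark} with $\tau=0$ and $\ell=4$. By
uniqueness, $\mu_w(x,k)=\mu(x,k,0)$ almost everywhere. Since
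$L_k\mu_w=q_0\mu_w$, we get $(q(x,0)-q_0(x))\mu(x,k,0)=0$ almost everywhere. The
function $\mu(x,\dotarg,0)\in1+L^4$ is not identically zero, so $q(\dotarg,0)$
and $q_0$ agree almost everywhere, and by continuity everywhere. Finally,
$q_\tau$ is bounded, so $q(\dotarg,\tau)\to q_0$ uniformly as $\tau\to0$.
\end{proof}

\section{Conclusion}

The spectral hypothesis entered the proof only through the existence of a
solution $w\in L^2\cap L^\infty$ of \eqref{miura}. For subcritical potentials
$\bfs$ is singular at the origin, but only its square integrability there was
used, and this follows from \eqref{N}. The price of the simple proof of Lemma
\ref{lem:key} is that the constants depend on the functions $|w|$ and $|\bfs|$,
and not just on their norms. So the argument does not recover the uniform
estimates of \cite{NRT,NPT}. It also leaves aside the rate of spatial decay of
the solution, and potentials for which \eqref{pos} fails.

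\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009.

\bibitem{BC} R. Beals, R. R. Coifman, Linear spectral problems, non-linear
equations and the $\dbar$-method, \emph{Inverse Problems} \textbf{5} (1989),
87--130.

\bibitem{Bogdanov} L. V. Bogdanov, The Veselov--Novikov equation as a natural
two-dimensional generalization of the Korteweg--de Vries equation,
\emph{Theoret. Math. Phys.} \textbf{70} (1987), 219--223.

\bibitem{BLMP} M. Boiti, J. Leon, M. Manna, F. Pempinelli, On a spectral
transform of a KdV-like equation related to the Schr\"odinger operator in the
plane, \emph{Inverse Problems} \textbf{3} (1987), 25--36.

\bibitem{BU} R. M. Brown, G. Uhlmann, Uniqueness in the inverse conductivity
problem for nonsmooth conductivities in two dimensions, \emph{Comm. Partial
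Differential Equations} \textbf{22} (1997), 1009--1027.

\bibitem{CCR} A. Chapouto, S. Correia, J. P. Ramos, Local well-posedness for the
Novikov--Veselov equation at subcritical regularity, arXiv:2611.18046.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon,
\emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Grinevich} P. G. Grinevich, Scattering transformation at fixed non-zero
energy for the two-dimensional Schr\"odinger operator with potential decaying at
infinity, \emph{Russian Math. Surveys} \textbf{55} (2000), 1015--1083.

\bibitem{GM} P. G. Grinevich, S. V. Manakov, Inverse scattering problem for the
two-dimensional Schr\"odinger operator, the $\dbar$-method and nonlinear
equations, \emph{Funct. Anal. Appl.} \textbf{20} (1986), 94--103.

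\bibitem{Manakov} S. V. Manakov, The method of the inverse scattering problem,
and two-dimensional evolution equations, \emph{Uspekhi Mat. Nauk} \textbf{31}
(1976), no.~5, 245--246.

\bibitem{Murata} M. Murata, Structure of positive solutions to
$(-\Delta+V)u=0$ in $\R^n$, \emph{Duke Math. J.} \textbf{53} (1986), 869--943.

\bibitem{Music} M. Music, The nonlinear Fourier transform for two-dimensional
subcritical potentials, \emph{Inverse Probl. Imaging} \textbf{8} (2014),
1151--1167; arXiv:1312.0567.

\bibitem{MP} M. Music, P. Perry, Global solutions for the zero-energy
Novikov--Veselov equation by inverse scattering, \emph{Nonlinearity} \textbf{31}
(2018), 3413--3440; arXiv:1502.02632. Numbering refers to the arXiv text.

\bibitem{Nachman} A. I. Nachman, Global uniqueness for a two-dimensional inverse
boundary value problem, \emph{Ann. of Math.} \textbf{143} (1996), 71--96.

\bibitem{NPT} A. Nachman, P. Perry, D. Tataru, Large data global well-posedness
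for the modified Novikov--Veselov system, arXiv:2511.21564.

\bibitem{NRT} A. Nachman, I. Regev, D. Tataru, A nonlinear Plancherel theorem
with applications to global well-posedness for the defocusing Davey--Stewartson
equation and to the inverse boundary value problem of Calder\'on,
\emph{Invent. Math.} \textbf{220} (2020), 395--451; arXiv:1708.04759.

\bibitem{Perry} P. A. Perry, Miura maps and inverse scattering for the
Novikov--Veselov equation, \emph{Anal. PDE} \textbf{7} (2014), 311--343;
corrections in arXiv:2511.20579.

\bibitem{TT} I. A. Taimanov, S. P. Tsarev, Blowing up solutions of the
Novikov--Veselov equation, \emph{Dokl. Math.} \textbf{77} (2008), 467--468.

\bibitem{Vekua} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon
Press, 1962.

\bibitem{VN} A. P. Veselov, S. P. Novikov, Finite-zone, two-dimensional,
potential Schr\"odinger operators. Explicit formulas and evolution equations,
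\emph{Soviet Math. Dokl.} \textbf{30} (1984), 588--591.

\bibitem{ZM} V. E. Zakharov, S. V. Manakov, Construction of higher-dimensional
nonlinear integrable systems and of their solutions, \emph{Funct. Anal. Appl.}
\textbf{19} (1985), 89--101.

\end{thebibliography}

\end{document}
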